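# Asymptotically optimal shifts for the high $L^q$ norms of Turyn polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article studies which cyclic shift of a Fekete polynomial has the smallest $L^q$ norm on the unit circle when $q$ is large. The limiting normalized norm is estimated uniformly in the shift. Its minimum is shown to be equivalent to $(4/\pi^2)\log q$, which settles a problem of Bober, Klurman and Shala. The minimum is then expanded up to $o(1)$. The constant term involves the minimum of an explicit Brjuno-type function, and the optimal shifts accumulate only at minimizers of this function, all of which are irrational. Finally, the quarter shift is proved to be suboptimal for every $q\ge10^4$.

**Contents.** 1. Introduction — 2. Turyn polynomials on the circle — 3. Studying the norms using cumulant generating functions — 4. Main results — 5. The quarter shift — 6. Conclusion and perspectives — A. Proofs

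## 1. Introduction

Polynomials with coefficients $\pm1$ and small $L^q$ norms on the unit circle are studied in harmonic analysis and in the design of binary sequences. Ultraflat examples have recently been announced (OpenAI, 2026). Among explicit constructions, the Legendre symbol plays a central role. For an odd prime $p$ and an integer $r$, the *Turyn polynomial*

$$
F_{p,r}(z)=\sum_{j=0}^{p-1}\Big(\frac{j+r}{p}\Big)z^j
$$

is a cyclic shift of the Fekete polynomial $F_{p,0}$. When $r/p$ approaches $\alpha$, the ratio $\|F_{p,r}\|_q/\sqrt p$ has a limit $N_q(\alpha)$, described in Section 2. The design question is how to choose the *shift* $\alpha$.

For $q=4$, the answer is $\alpha=1/4$. This was observed by Turyn, derived heuristically by Golay (1983), and proved by Høholdt and Jensen (1988). See Jedwab et al. (2013) for an improvement by periodic extension. Günther and Schmidt (2017) computed $N_q$ for even $q$. They found the same answer for $q=6$ and $q=8$, and conjectured that it holds for all even $q\ge4$. A probabilistic formula for all real $q>0$ was obtained by Klurman et al. (2023) for $\alpha=0$, and by Mossinghoff (2024) for any shift.

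The conjecture was refuted by Bober et al. (2025) in the revised version of their article. They report that it fails at $q=16$, and they determine the limit of $N_q(\alpha)/\log q$ for each fixed $\alpha$. This limit is $4/\pi^2$ at irrational shifts and is larger at rational ones. The minimization problem was left open, because the optimal shift depends on $q$. After their Theorem 4, these authors propose two statements:

$$
\lim_{q\to\infty}\ \min_\alpha\frac{N_q(\alpha)}{\log q}=\frac4{\pi^2},\tag{1.1}
$$

and the suboptimality of $1/4$ for every even $q\ge16$.

A related line of work concerns large values of these polynomials (Montgomery, 1980; Conrey et al., 2000; Iggidr, 2026; Tardy, 2026). As in that literature, large values come here from long runs of well-aligned Legendre symbols.

We make three contributions. First, we estimate $N_q(\alpha)$ up to a bounded error, uniformly in $\alpha$, which proves (1.1). Second, we solve the minimization problem up to $o(1)$:

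$$
\min_\alpha N_q(\alpha)=\frac4{\pi^2}\Big(\log q-\log\log q+2\gamma-2+3\log2\Big)+\frac{\rho_*}{\pi}+o(1).
$$

Here $\gamma$ is Euler's constant, and $\rho_*>0$ is the minimum of an explicit function $\rho$ whose minimizers attract the optimal shifts. Third, we prove the second statement of Bober et al. for $q\ge10^4$. The even values $18\le q<10^4$ are not settled here.

Section 2 sets up the problem, and Section 3 reduces it to a deterministic one. Section 4 contains the main results, Section 5 treats the quarter shift, and Section 6 concludes. The proofs are gathered in Appendix A.

## 2. Turyn polynomials on the circle

### 2.1. Framework

Write $e(x)=\exp(2\pi ix)$, and let $\|x\|$ be the distance from $x$ to $\mathbb Z$. Norms on the circle refer to the normalized Lebesgue measure. Throughout, $y$ runs over $\mathbb Z+\frac12$, and the $\varepsilon_y$ are independent uniform signs. Define

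$$
G_\alpha(s)=\frac{\cos\pi s}{\pi}\sum_y\varepsilon_y\frac{e(y\alpha)}{y+s}\quad(|s|<1/2),
\qquad
N_q(\alpha)=\Big(\int_{-1/2}^{1/2}\mathbb E|G_\alpha(s)|^q\,ds\Big)^{1/q}.
$$

**Proposition 2.1** (Mossinghoff, 2024, Theorem 3.1). *Let $\alpha\in[0,1]$ and $q>0$, and let $r$ be the integer nearest to $\alpha p$. Then $\|F_{p,r}\|_q/\sqrt p\to N_q(\alpha)$ as $p\to\infty$.*

The reference uses the series $\sum_{m\in\mathbb Z}\pm\, e(m\alpha)(e(t)-1)/(2\pi i(m+t))$. Its modulus is $|G_\alpha(s)|$ after the substitutions $t=s+\frac12$ and $y=m+\frac12$. The function denoted by $\phi_k$ in Bober et al. (2025) is $N_{2k}$.

### 2.2. Optimal shifts

The function $N_q$ is even and $\frac12$-periodic, and Khintchine's inequality shows that it is continuous. An *optimal shift* is any minimizer $\hat\alpha_q\in[0,1/4]$ of $N_q$.

For even $q$, the convergence in Proposition 2.1 holds whenever $r/p\to\alpha$ (Günther and Schmidt, 2017, Theorem 2.5). By compactness,

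$$
N_q(\hat\alpha_q)=\lim_{p\to\infty}\ \min_r\|F_{p,r}\|_q/\sqrt p .
$$

## 3. Studying the norms using cumulant generating functions

### 3.1. Linking moments and cumulants

Following Bober et al. (2025), we study $G_\alpha$ through its real projections $\operatorname{Re}(e^{-i\theta}G_\alpha)$. Set

$$
c_y=c_y(\alpha,\theta)=|\cos(2\pi y\alpha-\theta)|,\qquad
\psi(\mu;\alpha,\theta)=\sum_y\log\cosh\frac{\mu c_y}{|y|},
$$

and $\Psi(\mu;\alpha)=\max_\theta\psi(\mu;\alpha,\theta)$. Thus $\psi$ is the cumulant generating function of $\pi\operatorname{Re}(e^{-i\theta}G_\alpha(0))$. The function $\mu\mapsto\Psi(\mu;\alpha)$ is an increasing bijection of $[0,\infty)$, so the equation

$$
\Psi(\mu;\alpha)=q
$$

has a unique solution $\mu=\mu_q(\alpha)$.

Moments of Rademacher series are known up to constant factors (Montgomery-Smith, 1990; Hitczenko, 1993). We need the following sharper estimate, proved in Appendix A.3.

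**Proposition 3.1.** *As $q\to\infty$, uniformly in $\alpha$, we have $\mu_q(\alpha)\asymp q/\log q$ and*

$$
N_q(\alpha)=\frac{q}{\pi\mu_q(\alpha)}+O\Big(\frac1{\log q}\Big).
$$

To compute $\psi$, introduce the sums

$$
T_M(\alpha,\theta)=\sum_{|y|\le M}\frac{c_y}{|y|}.
$$

**Proposition 3.2.** *Uniformly in $\alpha$, $\theta$ and $\mu\ge1$,*

$$
\psi(\mu;\alpha,\theta)/\mu=T_\mu(\alpha,\theta)+O(1).
$$

*Along any sequence such that $\mu\to\infty$ and $\alpha$ tends to an irrational number, the error term converges to $\frac4\pi\big(\log\frac8\pi+\gamma-2\big)$, uniformly in $\theta$.*

### 3.2. The growth of $N_q(\alpha)$ for a fixed shift

Bober et al. (2025, Theorem 4) proved that

$$
\lim_{q\to\infty}\frac{N_q(\alpha)}{\log q}=
\begin{cases}
\dfrac{2}{\pi b\sin(\pi/2b)}&\text{if }2\alpha\text{ is rational with reduced denominator }b,\\[2mm]
4/\pi^2&\text{if }\alpha\text{ is irrational.}
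\end{cases}\tag{3.1}
$$

This limit is discontinuous at every rational number, so the convergence is not uniform. Hence (3.1) gives only the upper bound in (1.1). It also assigns the same value to all irrational shifts, so it cannot locate $\hat\alpha_q$.

### 3.3. Letting the shift vary

The mean of $c_y$ over $\theta$ is $2/\pi$. Define

$$
R_M(\alpha,\theta)=\sum_{|y|\le M}\frac{c_y-2/\pi}{|y|},\qquad \rho_M(\alpha)=\max_\theta R_M(\alpha,\theta).
$$

The harmonic sum satisfies $\sum_{|y|\le M}|y|^{-1}=2(\log M+\gamma+2\log2)+O(1/M)$. Therefore

$$
\max_\theta T_M(\alpha,\theta)=\frac4\pi(\log M+\gamma+2\log2)+\rho_M(\alpha)+O(1/M).\tag{3.2}
$$

Since $R_M(\alpha,\cdot)$ has mean zero, we have $\rho_M\ge0$. Together with Propositions 3.1 and 3.2, this already gives the lower bound in (1.1). To go further, we must determine when $\rho_M(\alpha)$ stays bounded, with $\alpha$ allowed to depend on $M$.

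### 3.4. A Brjuno-type function

For $M\ge2$, set

$$
w_M(x)=\log\min\Big(M,\frac1{\|x\|}\Big),\qquad W_M(\alpha)=\sum_{j\ge1}\frac{w_M(2j\alpha)}{j^2}.
$$

Let $\mathcal B$ be the set of $\alpha$ such that $\sum_jj^{-2}\log(1/\|2j\alpha\|)<\infty$. This set has full measure and contains no rational number. For $\alpha\in\mathcal B$, define

$$
R(\alpha,\theta)=\frac8\pi\sum_{j\ge1}\frac{(-1)^{j+1}}{4j^2-1}\,\log|\cot\pi j\alpha|\,\cos2j\theta,
\qquad
\rho(\alpha)=\max_\theta R(\alpha,\theta).
$$

The series converges absolutely and uniformly in $\theta$. Set $\rho=+\infty$ outside $\mathcal B$. Like the Brjuno function (Marmi et al., 1997), $\rho$ is finite almost everywhere and infinite at the rationals.

## 4. Main results

### 4.1. Standing assumptions

The exponent $q$ is real and sufficiently large. All constants are absolute. We write

$$
L(q)=\frac4{\pi^2}\Big(\log\frac q{\log q}+2\gamma-2+3\log2\Big).
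$$

### 4.2. A uniform estimate

The first result describes all shifts at once.

**Theorem 4.1.** *Let $M=q/\log q$. Uniformly in $\alpha\in\mathbb R$,*

$$
N_q(\alpha)=\frac1\pi\max_\theta T_M(\alpha,\theta)+O(1).\tag{4.1}
$$

*Moreover, there are constants $c,C>0$ such that, for every $\alpha$,*

$$
c\,W_M(\alpha)-C\le N_q(\alpha)-L(q)\le C\,W_M(\alpha)+C.\tag{4.2}
$$

The proof is in Appendix A.4. Since $W_M\ge0$, and $W_M(\alpha)$ is bounded in $M$ for $\alpha\in\mathcal B$, we obtain $\min_\alpha N_q(\alpha)=L(q)+O(1)$. This proves (1.1).

Formula (4.1) also recovers (3.1). The inequalities (4.2) show that a shift is optimal up to a bounded error exactly when $W_M(\alpha)$ is bounded.

### 4.3. The constant term and the optimal shifts

The next result separates the irrational shifts from one another.

**Theorem 4.2.** *For every fixed $\alpha\in\mathbb R$,*

$$
\lim_{q\to\infty}\big(N_q(\alpha)-L(q)\big)=\frac{\rho(\alpha)}\pi\in(0,+\infty].
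$$

The last result of this section shows that the limit commutes with the minimization.

**Theorem 4.3.** *The function $\rho$ attains its minimum $\rho_*\in(0,\infty)$, and*

$$
\min_\alpha N_q(\alpha)=L(q)+\frac{\rho_*}\pi+o(1).
$$

*Every limit point of the optimal shifts $\hat\alpha_q$ is a minimizer of $\rho$. In particular, it belongs to $\mathcal B$ and is irrational. Furthermore, there are constants $c,C>0$ such that*

$$
\Big|\hat\alpha_q-\frac ab\Big|\ge\exp(-Cb^2)\qquad\text{for all integers }a\text{ and }1\le b\le c\sqrt{\log q}.\tag{4.3}
$$

Both theorems are proved in Appendix A.5. By (4.3), the optimal shifts eventually avoid a fixed neighborhood of any given rational number, including $1/4$.

## 5. The quarter shift

The limits (3.1) show that $1/4$ is suboptimal for large $q$, without giving a threshold. The bounds behind Proposition 3.1 are accurate enough to provide one.

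**Theorem 5.1.** *For every real $q\ge10^4$, we have $N_q(1/5)<N_q(1/4)$.*

The proof, in Appendix A.6, uses only elementary numerical inequalities. The conjecture of Günther and Schmidt therefore fails for the $L^{2k}$ norm for every $k\ge5000$. The assertion of Bober et al. that it fails for all $k\ge8$ is reduced to the finite range $9\le k<5000$.

## 6. Conclusion and perspectives

We determined the least limiting $L^q$ norm of Turyn polynomials up to $o(1)$ as $q\to\infty$. The optimal shifts are governed by a Diophantine function that does not appear at first order, and they stay away from rationals with small denominators.

Two questions remain. The first is to identify the minimizers of $\rho$. If there is only one in $[0,1/4]$, then Theorem 4.3 shows that $\hat\alpha_q$ converges. For comparison, the Brjuno function is minimized at the golden section (Balazard and Martin, 2020). The second is the finite range left by Theorem 5.1, whose threshold has not been optimized.

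## Appendix A. Proofs

### A.1. Notations

Set $S_{s,\theta}=\operatorname{Re}(e^{-i\theta}G_\alpha(s))$ and

$$
\psi_s(\mu;\alpha,\theta)=\log\mathbb E\exp(\pi\mu S_{s,\theta})=\sum_y\log\cosh\frac{\mu c_y\cos\pi s}{|y+s|},
$$

so that $\psi_0=\psi$. Arguments are omitted when they are clear, and primes denote derivatives in $\mu$. Write

$$
H=\mu\psi'-\psi,\qquad C_0=\log\frac4\pi+\gamma-1=-0.18121\ldots
$$

We use the inequality $\cos\pi s\le1-4s^2$ for $|s|\le1/2$, which follows from the product formula for the cosine. Convexity gives $\log\cosh(\sigma x)\le\sigma\log\cosh x$ for $0\le\sigma\le1$. We also use the convention $0\log0=0$.

### A.2. Rademacher series and useful facts

The first lemma combines Chernoff's bound with Cramér's change of measure.

**Lemma A.1.** *Let $S=\sum_yb_y\varepsilon_y$ with $(b_y)$ real and square summable. Let $\lambda>0$, $q\ge2$ and $q'=q/(q-1)$. Set $K(\lambda)=\sum_y\log\cosh\lambda b_y$ and $D=\exp(\lambda S-K(\lambda))$. Then $\mathbb E(\varepsilon_yD)=\tanh\lambda b_y$, and*

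$$
\mathbb E|S|^q\le2\Big(\frac q\lambda\Big)^q\exp\big(K(\lambda)-q\big),
\qquad
\log\|D\|_{q'}\le\Big(1+\frac4q\Big)\frac{\lambda K'(\lambda)-K(\lambda)}q .
$$

*Proof.* The first inequality follows from $|x|^q\le(q/\lambda)^q\exp(\lambda|x|-q)$ and the symmetry of $S$.

We have $D=\prod_y(1+r_y\varepsilon_y)$ with $r_y=\tanh\lambda b_y$, which gives the formula for $\mathbb E(\varepsilon_yD)$. Consider one factor $1+r\varepsilon$, with $r=\tanh x$. Let $\tilde{\mathbb E}$ be the expectation under the law having this density, and let $Z=\log(1+r\varepsilon)\le\log2$. Then

$$
h(x):=\tilde{\mathbb E}Z=x\tanh x-\log\cosh x=\sum_{n\ge1}\frac{r^{2n}}{2n(2n-1)}\ge\frac{r^2}2 .
$$

The inequality $u\log^2u\le(u-1)^2$ gives $\tilde{\mathbb E}Z^2\le r^2\le2h(x)$. With $\eta=q'-1\le1$, Taylor's formula yields

$$
\mathbb E(1+r\varepsilon)^{q'}=\tilde{\mathbb E}\exp(\eta Z)\le1+\eta h(x)+\eta^2\,\tilde{\mathbb E}Z^2\le\exp\big(\eta(1+2\eta)h(x)\big).
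$$

Multiply over $y$, and use $\sum_yh(\lambda b_y)=\lambda K'-K$, $\eta/q'=1/q$ and $2\eta\le4/q$. ∎

Since $h'(x)=x/\cosh^2x$, we also have $0\le h(x)\le\min(\log2,x^2/2)$. Hence

$$
0\le H\le\sum_y\min\Big(\log2,\frac{\mu^2}{2y^2}\Big)=O(\mu)\qquad(\mu\ge1).\tag{A.1}
$$

**Lemma A.2.** *Let $q\ge4$ and $\mu>0$. Then*

$$
N_q(\alpha)^q\le2\sqrt{2q}\,\Big(\frac q{\pi\mu}\Big)^q\exp\Big(\sup_{s,\theta}\psi_s(\mu;\alpha,\theta)-q\Big).\tag{A.2}
$$

*For every $\theta$,*

$$
N_q(\alpha)\ge\Big(1-O\Big(\frac{\log q}q\Big)\Big)\frac{\psi'}\pi\exp\Big(-\Big(1+\frac4q\Big)\frac Hq\Big).\tag{A.3}
$$

*For $\theta=0$,*

$$
N_q(\alpha)^q\ge\frac1{\sqrt{2q}}\Big(\frac{\psi'}\pi\Big)^q\exp\Big(-\Big(1+\frac4q\Big)H\Big).\tag{A.4}
$$

*Proof.* By the log-convexity of $\Gamma$,

$$
I_q:=\int_{-1/2}^{1/2}\cos^q(\pi s)\,ds=\frac{\Gamma(\frac{q+1}2)}{\sqrt\pi\,\Gamma(\frac q2+1)}\ge\sqrt{\frac2{\pi(q+1)}}\ge\frac1{\sqrt{2q}} .
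$$

The mean of $|S_{s,\theta}|^q$ over $\theta$ equals $I_q|G_\alpha(s)|^q$. So (A.2) follows from Lemma A.1 with $\lambda=\pi\mu$.

For the lower bounds, take $D=\exp(\pi\mu S_{0,\theta}-\psi)$. Since $y+s$ has the sign of $y$, Hölder's inequality gives

$$
\big(\mathbb E|G_\alpha(s)|^q\big)^{1/q}\,\|D\|_{q'}\ge\mathbb E(S_{s,\theta}D)=\frac{\cos\pi s}\pi\sum_y\frac{c_y\tanh(\mu c_y/|y|)}{|y+s|}.
$$

Lemma A.1 bounds $\|D\|_{q'}$. At $s=0$, the sum equals $\psi'$. It is always at least $\psi'/(1+2|s|)$, so integrating over $|s|\le1/q$ proves (A.3).

If $\theta=0$, then $c_{-y}=c_y$. Pairing $y$ with $-y$ shows that the sum is at least $\psi'$ for every $s$. Integrating over all $s$ proves (A.4). ∎

**Lemma A.3.** *For $\nu\ge0$,*

$$
\int_0^\infty\Big(\log\cosh\frac\nu u-\frac\nu u\,\mathbf 1_{u\le1}\Big)du=\nu(\log\nu+C_0).
$$

*Proof.* Integrate by parts twice and use the classical integral $\int_0^\infty\log v/\cosh^2v\,dv=\log(\pi/4)-\gamma$. This gives

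$$
\int_0^Xv^{-2}\log\cosh v\,dv=\log X+C_0+o(1)\qquad(X\to\infty).
$$

Now substitute $v=\nu/u$. ∎

### A.3. Proofs of Section 3

*Proof of Proposition 3.2.* Define

$$
f(u,x)=\log\cosh\frac{|\cos x|}u-\frac{|\cos x|}u\,\mathbf 1_{u\le1}.
$$

Then

$$
\frac\psi\mu-T_\mu=\frac1\mu\sum_yf\Big(\frac{|y|}\mu,\,2\pi y\alpha-\theta\Big).\tag{A.5}
$$

We have $|f|\le\log2$ for $u\le1$, and $|f|\le1/(2u^2)$ for $u>1$. So (A.5) is bounded.

Now let $\mu\to\infty$ and $\alpha\to\alpha_*\notin\mathbb Q$, and fix $0<\eta<1$. The terms with $|y|/\mu\notin[\eta,1/\eta]$ contribute $O(\eta)+o(1)$. For $u\in[\eta,1/\eta]$, the function $f$ can be approximated uniformly by finite sums $\sum_jg_j(u)\exp(2ijx)$, where the $g_j$ are step functions.

For each fixed $j\ne0$, the sum of $e(2jy\alpha)$ over any interval of values of $y$ is at most $1/(2\|2j\alpha\|)$ in modulus. This stays bounded because $\alpha_*$ is irrational. Thus only $j=0$ contributes in the limit, and (A.5) converges, uniformly in $\theta$, to

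$$
2\int_0^\infty\frac1\pi\int_0^\pi f(u,x)\,dx\,du=\frac2\pi\int_0^\pi|\cos x|\big(\log|\cos x|+C_0\big)dx=\frac4\pi(\log2-1+C_0).
$$

The first equality uses Lemma A.3. This is the stated constant. ∎

*Proof of Proposition 3.1.* By (3.2), $\rho_M\ge0$ and $c_y\le1$, we have

$$
\frac4\pi\log M-O(1)\le\max_\theta T_M\le2\log M+O(1).
$$

Proposition 3.2 then gives $\Psi(\mu;\alpha)\asymp\mu\log\mu$ for large $\mu$, uniformly in $\alpha$. Also $\Psi\le\pi^2\mu^2/2$, since $\sum_yy^{-2}=\pi^2$. Therefore $\mu=\mu_q(\alpha)$ tends to infinity uniformly, and $\mu\asymp q/\log q$.

For the upper bound, observe that

$$
\sum_y\Big|\frac1{|y+s|}-\frac1{|y|}\Big|\le\frac{\pi^2|s|}{1-2|s|}.
$$

The function $\log\cosh$ is $1$-Lipschitz and $\Psi(\mu;\alpha)=q$, so

$$
\psi_s\le(1-4s^2)\Big(q+\frac{\pi^2\mu|s|}{1-2|s|}\Big)\le q-4qs^2+2\pi^2\mu|s|\le q+\frac{\pi^4\mu^2}{4q}.
$$

By (A.2),

$$
N_q(\alpha)\le\frac q{\pi\mu}\big(1+O(\log^{-2}q)\big).
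$$

For the lower bound, choose $\theta$ with $\psi(\mu;\alpha,\theta)=q$. Then $\psi'=(q+H)/\mu$, and $H/q=O(1/\log q)$ by (A.1). Hence (A.3) gives

$$
N_q(\alpha)\ge\frac q{\pi\mu}\Big(1+\frac Hq\Big)\exp\Big(-\frac Hq\Big)\Big(1-O\Big(\frac{\log q}q\Big)\Big)=\frac q{\pi\mu}\big(1+O(\log^{-2}q)\big).
$$

Since $q/\mu\asymp\log q$, the result follows. ∎

### A.4. Proof of Theorem 4.1

#### A.4.1. Proof of the theorem

Let $\mu=\mu_q(\alpha)$. Propositions 3.1 and 3.2 give

$$
N_q(\alpha)=\frac{\Psi(\mu;\alpha)}{\pi\mu}+O\Big(\frac1{\log q}\Big)=\frac1\pi\max_\theta T_\mu(\alpha,\theta)+O(1).\tag{A.6}
$$

Since $\mu\asymp M$, we have $T_\mu=T_M+O(1)$, which proves (4.1). By (3.2),

$$
N_q(\alpha)=L(q)+\frac{\rho_\mu(\alpha)}\pi+O(1)=L(q)+\frac{\rho_M(\alpha)}\pi+O(1).\tag{A.7}
$$

Lemma A.5 below now gives (4.2). ∎

#### A.4.2. The Fourier coefficients of $R_M$

Recall that

$$
|\cos x|=\frac2\pi+\sum_{j\ge1}a_j\cos2jx,\qquad a_j=\frac4\pi\frac{(-1)^{j+1}}{4j^2-1}.
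$$

The symmetry $y\mapsto-y$ yields

$$
R_M(\alpha,\theta)=\sum_{j\ge1}a_j\,\ell_M(j\alpha)\cos2j\theta,
\qquad
\ell_M(x)=4\sum_{\substack{1\le n\le2M\\ n\text{ odd}}}\frac{\cos2\pi nx}n .\tag{A.8}
$$

**Lemma A.4.** *Uniformly in $x$ and $M\ge2$, we have $|\ell_M(x)|=2w_M(2x)+O(1)$. As $M\to\infty$, $\ell_M(x)\to2\log|\cot\pi x|$ locally uniformly on $\mathbb R\setminus\frac12\mathbb Z$.*

*Proof.* The function $\ell_M$ is even and satisfies $\ell_M(x+\frac12)=-\ell_M(x)$. We may therefore assume that $x=\delta/2$, with $\delta=\|2x\|$. Let $X=\min(2M,1/\delta)$.

For $n\le X$, use $\cos\pi n\delta=1+O(n^2\delta^2)$. These terms contribute $2\log X+O(1)$, which is $2w_M(2x)+O(1)$.

If $\delta>0$, the partial sums of $\cos\pi n\delta$ over odd $n$ are $O(1/\delta)$. By Abel summation, the terms with $n>Y$ contribute $O(1/(\delta Y))$. Taking $Y=1/\delta$ proves the first claim. The same bound gives local uniform convergence, and the limit is the classical Fourier series of $2\log|\cot\pi x|$. ∎

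#### A.4.3. Bounding $\rho_M$ with a Riesz product

The large coefficients in (A.8) are controlled by those on a lacunary set of frequencies. This allows us to adapt the Riesz product proof of Sidon's theorem (see Zygmund, 2002).

**Lemma A.5.** *There are constants $c,C>0$ such that, for all $\alpha$ and $M\ge2$,*

$$
c\,W_M(\alpha)-C\le\rho_M(\alpha)\le C\,W_M(\alpha)+C.
$$

*Proof.* For fixed $M$, both $W_M$ and $\rho_M$ are continuous. So we may assume that $\beta=2\alpha$ is irrational. Put $r_j=a_j\ell_M(j\alpha)$ and $\Sigma=\sum_j|r_j|$. By Lemma A.4,

$$
|r_j|=2|a_j|\,w_M(j\beta)+O(j^{-2}),\qquad|a_j|\asymp j^{-2}.\tag{A.9}
$$

Since $\rho_M\le\Sigma$, the upper bound follows. For the lower bound, it suffices to prove that $\rho_M\ge c\Sigma-1$ for some $c>0$.

Let $\mathcal Q=\{n_1<n_2<\cdots\}$ be the set of denominators of the convergents of $\beta$. If $\|j\beta\|\ge1/(2j)$, then $w_M(j\beta)\le\log2j$, so these indices contribute $O(1)$ to $W_M$.

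Otherwise, there is an integer $a$ with $|\beta-a/j|<1/(2j^2)$. Write $a/j=a'/n$ in lowest terms, with $j=mn$. Legendre's criterion (Hardy and Wright, 2008, Theorem 184) shows that $n\in\mathcal Q$. Moreover,

$$
\|j\beta\|=m|n\beta-a'|\ge\|n\beta\|,
$$

so $w_M(j\beta)\le w_M(n\beta)$. Summing over $m$ gives

$$
W_M(\alpha)\le\frac{\pi^2}6\sum_{n\in\mathcal Q}\frac{w_M(n\beta)}{n^2}+O(1).
$$

By (A.9), there is thus an absolute constant $C_1\ge1$ such that

$$
\Sigma\le C_1\sum_{n\in\mathcal Q}|r_n|+C_1 .\tag{A.10}
$$

The inequality $n_{i+2}\ge n_{i+1}+n_i$ implies $n_{i+3}\ge3n_i$. Split $\mathcal Q$ into three parts according to $i$ modulo $3$. One part contains a finite set $E$ such that

$$
\sum_{n\in E}|r_n|\ge\frac14\sum_{n\in\mathcal Q}|r_n|.
$$

For $0<\eta\le1$, consider the nonnegative trigonometric polynomial

$$
P(\theta)=\prod_{n\in E}\big(1+\eta\operatorname{sgn}(r_n)\cos2n\theta\big).
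$$

Consecutive elements of $E$ have ratio at least $3$. So every integer has at most one representation $\sum_{n\in E}\delta_nn$ with $\delta_n\in\{-1,0,1\}$. Consequently $P=1+\sum_{j\ge1}p_j\cos2j\theta$, where $p_n=\eta\operatorname{sgn}(r_n)$ for $n\in E$, and $|p_j|\le\eta^2/2$ for $j\notin E$.

Since $P$ has mean one, (A.10) gives

$$
\rho_M\ge\frac1\pi\int_0^\pi R_MP\,d\theta=\frac12\sum_jp_jr_j\ge\frac\eta8\Big(\frac\Sigma{C_1}-1\Big)-\frac{\eta^2}4\Sigma .
$$

The choice $\eta=1/(4C_1)$ yields $\rho_M\ge\Sigma/(64C_1^2)-1$. ∎

### A.5. Proofs of Theorems 4.2 and 4.3

Two further lemmas are needed. In both, limits are taken along a sequence.

**Lemma A.6.** *Suppose that $q\to\infty$, that $\alpha\to\alpha_*\notin\mathbb Q$, and that $\rho_\mu(\alpha)$ is bounded, where $\mu=\mu_q(\alpha)$. Then*

$$
N_q(\alpha)=L(q)+\rho_\mu(\alpha)/\pi+o(1).
$$

*Proof.* Proposition 3.2 and (3.2) give

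$$
\frac q\mu=\frac{\Psi(\mu;\alpha)}\mu=\frac4\pi\Big(\log\mu+2\gamma-2+\log\frac{32}\pi\Big)+\rho_\mu(\alpha)+o(1).
$$

In particular, $q/\mu\sim\frac4\pi\log\mu\sim\frac4\pi\log q$. Hence

$$
\log\mu=\log\frac q{\log q}+\log\frac\pi4+o(1).
$$

Substitute this in the previous formula and apply Proposition 3.1. ∎

**Lemma A.7.** *Suppose that $M\to\infty$, that $\alpha\to\alpha_*$, and that $\rho_M(\alpha)$ is bounded. Then $\alpha_*\in\mathcal B$ and $\liminf\rho_M(\alpha)\ge\rho(\alpha_*)$.*

*Proof.* By Lemma A.5, $W_M(\alpha)$ is bounded. For each $j$,

$$
w_M(2j\alpha)\to\log(1/\|2j\alpha_*\|)\in(0,+\infty].
$$

Fatou's lemma gives $\alpha_*\in\mathcal B$, so $\alpha_*$ is irrational.

Let $\sigma_J$ denote the Fejér mean of order $J$ in $\theta$. The Fejér kernel is nonnegative, so $\rho_M(\alpha)\ge\max_\theta\sigma_JR_M(\alpha,\theta)$. By (A.8) and Lemma A.4, each Fourier coefficient of $R_M(\alpha,\cdot)$ converges to the corresponding coefficient of $R(\alpha_*,\cdot)$. Therefore

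$$
\liminf\rho_M(\alpha)\ge\max_\theta\sigma_JR(\alpha_*,\theta).
$$

The function $R(\alpha_*,\cdot)$ is continuous. Let $J\to\infty$ and use Fejér's theorem. ∎

*Proof of Theorem 4.2.* If $\alpha\notin\mathcal B$, then $W_M(\alpha)\to\infty$ by monotone convergence, and (4.2) gives the result.

If $\alpha\in\mathcal B$, then Lemma A.4 and dominated convergence in (A.8) show that $R_M(\alpha,\cdot)\to R(\alpha,\cdot)$ uniformly. Hence $\rho_M(\alpha)\to\rho(\alpha)$, and Lemma A.6 applies.

Finally, $R(\alpha,\cdot)$ is continuous and has mean zero. Its first Fourier coefficient is nonzero, because $|\cot\pi\alpha|\ne1$ for irrational $\alpha$. Thus $\rho(\alpha)>0$. ∎

*Proof of Theorem 4.3.* Let $\rho_*=\inf\rho$, which is finite. Theorem 4.2 implies that

$$
\limsup_{q\to\infty}\big(N_q(\hat\alpha_q)-L(q)\big)\le\rho_*/\pi.\tag{A.11}
$$

Take any sequence $q\to\infty$ along which $\hat\alpha_q$ converges, and call the limit $\alpha_*$. Put $\mu=\mu_q(\hat\alpha_q)$. By (A.7) and (A.11), $\rho_\mu(\hat\alpha_q)$ is bounded. Lemma A.7 shows that $\alpha_*\in\mathcal B$, so Lemma A.6 applies. Along this sequence,

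$$
\liminf\big(N_q(\hat\alpha_q)-L(q)\big)=\frac1\pi\liminf\rho_\mu(\hat\alpha_q)\ge\frac{\rho(\alpha_*)}\pi\ge\frac{\rho_*}\pi .
$$

Comparison with (A.11) gives $\rho(\alpha_*)=\rho_*$ and $N_q(\hat\alpha_q)-L(q)\to\rho_*/\pi$ along the sequence. In particular, the infimum is attained, and it is positive by Theorem 4.2. Compactness of $[0,1/4]$ gives the expansion as $q\to\infty$.

For (4.3), let $M=q/\log q$. By (4.2) and (A.11), $W_M(\hat\alpha_q)\le C_2$ for an absolute constant $C_2$. Keeping only the term $j=b$ gives $w_M(2b\hat\alpha_q)\le C_2b^2$. Whenever $C_2b^2<\log M$, it follows that

$$
2b\Big|\hat\alpha_q-\frac ab\Big|\ge\|2b\hat\alpha_q\|\ge\exp(-C_2b^2).
$$

This proves (4.3). ∎

### A.6. Proof of Theorem 5.1

For $0<\tau<1$, define

$$
d(\tau)=-\frac{\Gamma'}\Gamma(\tau)-\frac{\Gamma'}\Gamma(1-\tau).
$$

This function is convex and symmetric about $1/2$. Its minimum is $d(1/2)=2\gamma+4\log2=3.92702\ldots$

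#### A.6.1. Proof of the theorem

Write $\varphi(\mu)=\psi(\mu;1/4,0)$. In this case $c_y=1/\sqrt2$ for every $y$. Lemma A.8 below gives

$$
\big|\varphi(\mu)-\sqrt2\,\mu(\log\mu+B)\big|\le\log2,
\qquad
B=C_0+\frac{d(1/2)-\log2}2=1.43571\ldots\tag{A.12}
$$

The function $\mu\varphi'(\mu)$ increases continuously from $0$ to $\infty$. By convexity and (A.12),

$$
\mu\varphi'(\mu)\le\varphi(2\mu)-\varphi(\mu)\le\sqrt2\,\mu(\log\mu+2.83)+2 .
$$

The right-hand side is less than $10^4$ at $\mu=740$, and less than $\mu^2$ for $\mu\ge740$. Given $q\ge10^4$, choose $\mu$ such that $\mu\varphi'(\mu)=q$. Then $\mu>740$ and $q\le\mu^2$.

For this choice, $H=q-\varphi(\mu)\le q$. So (A.4) yields

$$
N_q(1/4)^q\ge\frac1{\sqrt{2q}}\Big(\frac q{\pi\mu}\Big)^q\exp\big(\varphi(\mu)-q-4\big).
$$

By (A.12), $\varphi(\mu)\ge\mu(1.4142\log\mu+2.030)-\log2$. Apply (A.2) at $\alpha=1/5$ with the same $\mu$, and use Lemma A.9. We obtain

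$$
q\log\frac{N_q(1/4)}{N_q(1/5)}\ge\mu(0.1197\log\mu-0.742)-6\log2-4-\log4q .
$$

Since $\mu>740$ and $q\le\mu^2$, the right-hand side is at least

$$
0.048\,\mu-8.2-2\log2\mu .
$$

This exceeds $12$ at $\mu=740$ and increases afterwards. ∎

#### A.6.2. Sums over arithmetic progressions

**Lemma A.8.** *For $\nu\ge0$ and $0<\tau<1$,*

$$
\Big|\sum_{n\in\mathbb Z}\log\cosh\frac\nu{|n+\tau|}-\nu\big(2\log\nu+2C_0+d(\tau)\big)\Big|\le\log2 .
$$

*Proof.* Assume $\nu>0$. The function

$$
g(u)=\log\cosh\frac\nu u-\frac\nu u=\log\frac{1+\exp(-2\nu/u)}2
$$

increases from $-\log2$ to $0$ on $(0,\infty)$. Comparing on each interval $[n,n+1]$ gives

$$
-(1-\tau)\log2\le\sum_{n=0}^{N-1}g(n+\tau)-\int_0^Ng\le\tau\log2 .
$$

By Lemma A.3, $\int_0^Ng=\nu(\log\nu+C_0-\log N)+o(1)$ as $N\to\infty$. Also,

$$
\sum_{n=0}^{N-1}\frac1{n+\tau}=\log N-\frac{\Gamma'}\Gamma(\tau)+o(1).
$$

Let $N\to\infty$, and add the resulting inequalities for $\tau$ and $1-\tau$. ∎

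**Lemma A.9.** *For $\mu\ge740$, $|s|<1/2$ and every $\theta$,*

$$
\psi_s(\mu;1/5,\theta)\le\mu(1.2945\log\mu+2.772)+5\log2 .
$$

*Proof.* Put $t=\frac12+s$. For $0\le j\le4$, set $\tau_j=(j+t)/5$ and $z_j=c_{j+1/2}$. For $y=j+\frac12+5n$, we have $c_y=z_j$ and $|y+s|=5|n+\tau_j|$. Lemma A.8 gives

$$
\psi_s\le5\log2+\frac{\mu\cos\pi s}5\sum_{j=0}^4z_j\Big(2\log\frac\mu5+2\log z_j+2C_0+d(\tau_j)\Big).
$$

Use $z\log z\le z^2-z$ and $\sum_jz_j^2=5/2$. With $\kappa=2\log(\mu/5)+2C_0-2>0$, this yields

$$
\psi_s\le5\log2+\mu\cos(\pi s)\Big(1+\frac15\sum_{j=0}^4z_j\big(\kappa+d(\tau_j)\big)\Big).\tag{A.13}
$$

Let $I\subset\mathbb Z/5\mathbb Z$ be a cyclic interval. The maximum over $\theta$ of $\sum_{j\in I}z_j$ equals the maximum over signs of $|\sum_{j\in I}\pm e(j/5)|$. For $|I|=1,\dots,5$, these maxima are respectively

$$
1,\qquad2\cos\frac\pi5,\qquad\sqrt{1+4\sin^2\frac{2\pi}5},\qquad4\cos\frac\pi{10}\cos\frac\pi5,\qquad\frac1{\sin(\pi/10)} .
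$$

Their values are about $1$, $1.618$, $2.149$, $3.078$ and $3.236$. Set $A=1/(5\sin(\pi/10))=0.64721\ldots$ Then $\sum_{j\in I}z_j\le A|I|+\frac12$, and the term $\frac12$ can be dropped when $|I|=5$.

Since $d$ is convex, the superlevel sets of $j\mapsto d(\tau_j)$ are cyclic intervals. Integrating over the levels gives

$$
\sum_jz_j\big(\kappa+d(\tau_j)\big)\le A\sum_j\big(\kappa+d(\tau_j)\big)+\frac12\Big(\max_jd(\tau_j)-d(1/2)\Big).\tag{A.14}
$$

Gauss's multiplication formula gives $\sum_jd(\tau_j)=5d(t)+10\log5$. Moreover,

$$
d(t)=d(1/2)+\sum_{y>0}\frac{2s^2}{y(y^2-s^2)}\le d(1/2)+\frac{14\zeta(3)s^2}{1-4s^2}.
$$

The largest of the $d(\tau_j)$ equals $d(\tau)$, with $\tau=(1-2|s|)/10\le1/10$. It satisfies

$$
d(\tau)=\frac1\tau+2\gamma+2\sum_{n\ge1}\zeta(2n+1)\tau^{2n}\le\frac{10}{1-2|s|}+1.18 .
$$

Insert these bounds in (A.14). We have $2A<1.2945$, $14\zeta(3)A<11$, and

$$
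1+A\big(2C_0-2+d(1/2)\big)+\frac{1.18-d(1/2)}{10}<1.738 .
$$

With $X=1.2945\log\mu+1.738$, the inequality (A.13) therefore gives

$$
\frac{\psi_s-5\log2}\mu\le(1-4s^2)\Big(X+\frac{11s^2}{1-4s^2}+\frac1{1-2|s|}\Big)=X+1+2|s|-(4X-11)s^2 .
$$

Since $X>10.2$, the last expression is at most $X+1+1/(4X-11)<X+1.034$. ∎
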